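# A necessary and sufficient condition for exponential Markov towers of interval maps with critical points and singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study piecewise $C^{1+\alpha}$ interval maps with finitely many non-degenerate critical points, singularities and discontinuities. We prove that such a map has a global induced Markov map with exponential tails if and only if the laps of its iterates shrink exponentially. No transitivity, Schwarzian derivative or condition on critical orbits is assumed. We then verify the criterion from derivative growth along critical orbits. For critical points with equal one-sided orders, no slow recurrence to the critical points is needed. Recurrence to the singularities need only be controlled when the product of the largest critical order and the largest singular order is at least 1, and an example shows that our recurrence exponent cannot be lowered. A summability condition gives superpolynomial tails.

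## 1. Introduction

### 1.1 Setting

Let $I=[0,1]$, let $\mathcal C\subset I$ be finite and non-empty, and put $d(x)=\operatorname{dist}(x,\mathcal C)$. A *side* $c=z^\pm$ is a point $z\in\mathcal C$ together with a direction from which it can be approached in $I$. A $C^1$ map $f:I\setminus\mathcal C\to I$ with nowhere vanishing derivative is *admissible* if the following hold.

* **(N1)** Each side $c=z^\pm$ has an order $\ell_c\in(0,\infty)$ with $|f'(x)|\asymp|x-z|^{\ell_c-1}$ as $x\to c$.
* **(N2)** There are $\alpha\in(0,1]$ and $H\ge1$ such that $\big|\log|f'(x)/f'(y)|\big|\le H\,(|x-y|/d(x))^\alpha$ whenever $|x-y|\le d(x)/2$.

All maps below are admissible. The piecewise $C^2$ maps of [DHL, ALV, LM] are admissible with $\alpha=1$.

Let $\mathcal C_n$ be the finite set of points with $f^i(x)\in\mathcal C$ for some $0\le i<n$, and let $X=I\setminus\bigcup_n\mathcal C_n$. The *laps* of $f^n$ are the components of $I\setminus\mathcal C_n$.

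For a side $c=z^\pm$ put $v_c=\lim_{x\to c}f(x)$, so that $|f(x)-v_c|\asymp|x-z|^{\ell_c}$. When $v_c\in X$ and $c$ is understood, write
$$v_n=f^n(v_c),\qquad D_n=|Df^n(v_c)|.$$
A sequence $A_n$ *grows exponentially* if $\liminf\frac1n\log A_n>0$. We write *acip* for absolutely continuous invariant probability measure.

An *inducing scheme* consists of a finite family $\mathcal Y$ of disjoint open intervals, a countable partition (mod 0) of each of them into open intervals $\omega$, and integers $T(\omega)\ge1$. We require that $\omega\cap\mathcal C_{T(\omega)}=\emptyset$, that $F=f^{T(\omega)}$ maps $\omega$ onto a member of $\mathcal Y$, and that for a uniform $C$, all $x,y\in\omega$ and all $0\le k\le T(\omega)$,
$$|F'(x)|\ge2,\qquad \Big|\log\frac{F'(x)}{F'(y)}\Big|\le C|Fx-Fy|^\alpha,\qquad |f^kx-f^ky|\le C|Fx-Fy|.\tag{1.1}$$
The scheme is *global* if $\mathcal Y$ covers $I$ up to a finite set, and *full* if $\mathcal Y$ has one member. Its tails are *exponential* if $|\{T>n\}|=O(e^{-\gamma n})$ for some $\gamma>0$. They are *superpolynomial* if $|\{T>n\}|=O(n^{-m})$ for every $m$.

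We say that $f$ has *exponential* (respectively *superpolynomial*) *statistics* if the following hold.

* Finitely many intervals carry full schemes with such tails, and almost every orbit enters one of them.
* There are finitely many ergodic acips, and their basins cover almost all of $I$.
* Each of these acips has, up to a finite period, decay of correlations at that rate for Hölder against bounded observables. Each satisfies the central limit theorem for Hölder observables.

### 1.2 Previous results

The results below for maps with singularities use the following expansion hypothesis.

**(Exp$_{\delta,\kappa}$)** There are $c_0,\lambda_0>0$ such that, if $d(f^jx)>\delta$ for $0\le j<n$, then $|Df^n(x)|\ge c_0e^{\lambda_0n}$. If moreover $d(f^nx)\le\delta$, then $|Df^n(x)|\ge\kappa$.

Díaz-Ordaz, Holland and Luzzatto [DHL, Theorem 1] construct a full scheme with exponential tails. They assume a form of (Exp$_{\delta,\kappa}$) with $\delta$ small, and density of the preimages of a critical point. For sides with $\ell_c\ge1$ they also assume $D_n\ge e^{\Lambda n}$ and $d(v_n)\gtrsim e^{-\beta n}$ with $\beta$ small.

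Araújo, Luzzatto and Viana [ALV] obtain an acip under a summability condition that combines growth and recurrence. Luzzatto and Melbourne [LM, §1.3] prove exponential decay of correlations, for mixing maps and observables of bounded variation, when
$$D_n\,d(v_n)^{2\ell_c-1}\ \text{ grows exponentially for each side with }\ell_c>1.\tag{1.2}$$
This is the strongest exponential result I know for the class. They obtain superpolynomial decay when, among other conditions, $D_n$ grows superpolynomially.

Cui [C1] treats discontinuous maps with negative Schwarzian derivative, which excludes singularities. His condition is free of recurrence when all orders are equal.

Much more is known for smooth maps, where the Koebe principle is available. Exponential mixing is characterised by exponential shrinking conditions in work of Nowicki–Sands [NS], Przytycki–Rivera-Letelier [PR] and Rivera-Letelier [R]. Rivera-Letelier and Shen [RS] obtain superpolynomial mixing from $D_n\to\infty$. These arguments do not apply to admissible maps. For instance, $x^b$ has unbounded positive Schwarzian derivative when $0<b<1$.

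### 1.3 New results

Call $f$ *exact* if every open interval $J$ has an iterate $f^m(J\setminus\mathcal C_m)$ with finite complement in $I$.

**Theorem A.** *For an admissible map the following are equivalent.*

1. **(ES)** *There are $C,\lambda>0$ such that, for every $n$, every lap of $f^n$ has length at most $Ce^{-\lambda n}$.*
2. *There is a global inducing scheme with exponential tails.*

*They imply that $f$ has exponential statistics. If $f$ is exact, they are also equivalent to each of the following.*

3. *Some interval carries a full scheme with exponential tails.*
4. *There are an acip $\mu$ and $C,L,\gamma>0$ such that $\mu(J)\ge C^{-1}|J|^L$ for all intervals $J$, and*
$$\Big|\int\psi\cdot\varphi\circ f^n\,d\mu-\int\psi\,d\mu\int\varphi\,d\mu\Big|\le C\|\varphi\|_\infty\|\psi\|_{\rm Lip}\,e^{-\gamma n}.$$

Thus the sufficient conditions of [DHL] are replaced by a necessary and sufficient one. Critical orbits may have small derivatives, return arbitrarily fast, or land on $\mathcal C$, as long as (ES) holds.

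To verify (ES) from critical orbits, choose *weights* $a_z\in(0,1)$ for $z\in\mathcal C$, such that $q_c:=\ell_c/a_z\ne1$ for every side $c=z^\pm$. Call $c$ *active* if $q_c>1$. Put
$$w(x)=\sum_{z\in\mathcal C}|x-z|^{a_z-1}\ge1,\qquad \Gamma_n(c)=D_n\prod_{z\in\mathcal C}|v_n-z|^{\max(q_ca_z-1,\,0)}.$$

**Theorem B.** *Suppose that, for some weights, $v_c\in X$ for every active side, and*
$$\sup_n|Df^n(x)|\,w(f^nx)=\infty\quad\text{for every }x\in X.\tag{U}$$

(a) *If $\Gamma_n(c)$ grows exponentially for every active side, then (ES) holds.*

(b) *If $\sum_n\Gamma_n(c)^{-\alpha/(q_c-1)}<\infty$ for every active side, then $f$ has a global scheme with superpolynomial tails, and superpolynomial statistics.*

*In both parts, (U) may be replaced by (Exp$_{\delta,\kappa}$) for a single $\delta$ below a threshold depending on $f$, the weights and $\kappa$.*

For the concrete cases, let $\ell=\max_c\ell_c$ and assume $\ell\ge1$. Let $\ell_*$ be the largest order below 1, or 0 if there is none. Let $\mathcal S$ be the set of points of $\mathcal C$ all of whose sides have order below 1.

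**Corollary C.** *Assume that (Exp$_{\delta,\kappa}$) holds with $\delta$ sufficiently small in terms of $f$ and $\kappa$, or that $\sup_n|Df^n(x)|=\infty$ for every $x\in X$. Choose one of the following three cases, and assume $v_c\in X$ for the sides it uses.*

* (i) *The orders are arbitrary. For the sides with $\ell_c\ge1$, put $A_n=D_n\,d(v_n)^{\ell_c-1}$.*
* (ii) *At each point of $\mathcal C\setminus\mathcal S$ the one-sided orders agree. Fix $\zeta\ge0$ with $\zeta>\ell\ell_*-1$, taking $\zeta=0$ if $\mathcal S=\emptyset$. For the sides with $\ell_c\ge1$, put $A_n=D_n\operatorname{dist}(v_n,\mathcal S)^\zeta$.*
* (iii) *At each point of $\mathcal C$ the one-sided orders agree. For all sides, put $A_n=D_n$.*

*If each sequence $A_n$ grows exponentially, then (ES) holds and $f$ has exponential statistics. If each satisfies $\sum A_n^{-s}<\infty$ for some $s>0$ with $s(\ell-1)<\alpha$, then $f$ has superpolynomial statistics. In case (i), $s(\ell_c-1)<\alpha$ suffices.*

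Case (i) lowers the exponent $2\ell_c-1$ in (1.2) to $\ell_c-1$. It also supplies a Markov structure, which [LM] does not. Case (ii) has no condition on recurrence to critical points. If $\ell\ell_*<1$ one can take $\zeta=0$, and then there is no rate condition on recurrence at all and no growth condition on singular orbits.

The exponent in case (ii) cannot be lowered.

**Theorem D.** *Let $0<b<1<\ell$ with $\ell b>1$. There is an admissible map with one side of order $\ell$, at an endpoint of $I$, and all other sides of order $b$, with the following properties.*

* *$\sup_n|Df^n(x)|=\infty$ for every $x\in X$.*
* *The critical value lies in $X$, and $D_n\operatorname{dist}(v_n,\mathcal S)^\zeta$ grows exponentially for every $0\le\zeta<\ell b-1$.*
* *(ES) fails.*

Two qualifications concern the superpolynomial statements. First, Luzzatto and Melbourne ask whether the theorem of [RS], which needs no growth rate, extends to maps with singularities. Theorem B(b) reaches polynomial growth but does not settle that question. Second, as I recall it, a later paper of Cui [C2] proves superpolynomial decay under a combined growth and recurrence condition. I could not consult it, so I claim no priority for the superpolynomial part of case (i).

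**Sources of the methods.** Inducing through escapes to a large scale follows [BLS, DHL]. Cutting an iterate into subexponentially many pieces of bounded distortion is in the spirit of Yomdin [Yom]. Binding comes from Benedicks and Carleson [BC], the distortion sum in Lemma 1(b) from Tsujii [Ts], and the estimate in §5.3 is a growth lemma in the style of Chernov [Ch]. Deducing shrinking from mixing goes back to [NS, PR]. The only substantial result used without proof is Young's theorem, stated in §3.

## 2. Distortion

For a $C^1$ diffeomorphism $g$ on an interval $J$, let $[g]_J$ be the least $M$ such that
$$\big|\log|g'(x)/g'(y)|\big|\le M(|x-y|/|J|)^\alpha\qquad(x,y\in J).$$
If $[g]_J\le1$, then $g$ changes ratios of lengths by a factor at most $e$. In that case, for $J'\subset J$,
$$[g]_{J'}\le(|J'|/|J|)^\alpha[g]_J,\qquad [h\circ g]_J\le[g]_J+e\,[h]_{g(J)}.\tag{2.1}$$

Call a pair $(J,n)$ *regular* if $J\cap\mathcal C_n=\emptyset$ and $[f^m]_J\le1$ for all $m\le n$. Regularity passes to subintervals. Put $r(J)=|J|/\inf_Jd$, and fix an integer $Q$ with $(e/Q)^\alpha\le1/4$.

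**Lemma 1.**

(a) *If $J\cap\mathcal C_n=\emptyset$ and $\sum_{i<n}r(f^iJ)^\alpha\le1/(3H)$, then $(J,n)$ is regular.*

(b) *Let $B$ be an interval, $v\in B\setminus\mathcal C_n$, and $s_i=|B||Df^i(v)|/d(f^iv)$. If $\sum_{i<n}(6s_i)^\alpha\le1/(3H)$, then $(B,n)$ is regular and $r(f^iB)\le6s_i$ for $i<n$.*

(c) *Let $(\omega,n)$ be regular. Let $V\subset f^n\omega$ be an interval with $|V|\le|f^n\omega|/Q$, $V\cap\mathcal C_p=\emptyset$, and $[f^m]_V\le1/4$ for $m\le p$. Then $(\omega\cap f^{-n}V,\,n+p)$ is regular.*

*Proof.* (a) Each $r(f^iJ)$ is at most $1/3$, so (N2) gives $[f]_{f^iJ}\le Hr(f^iJ)^\alpha$. By induction and (2.1), $[f^m]_J\le eH\sum_{i<m}r(f^iJ)^\alpha\le1$.

(b) Suppose the conclusion holds up to time $i<n$. Then $|f^iB|\le es_id(f^iv)\le d(f^iv)/2$. So $f^iB$ misses $\mathcal C$, and $r(f^iB)\le2es_i\le6s_i$. Part (a) shows that $(B,i+1)$ is regular.

(c) The interval $\omega'=\omega\cap f^{-n}V$ has $|\omega'|/|\omega|\le e/Q$. By (2.1), $[f^m]_{\omega'}\le1/4$ for $m\le n$, and $[f^{n+m}]_{\omega'}\le(1+e)/4<1$ for $m\le p$. ∎

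For a countable partition $\mathcal V$ (mod 0) of an interval $J$ into intervals, put
$$S(\mathcal V)=\sum_{V\in\mathcal V}(|V|/|J|)^{1/2}.$$
By Cauchy–Schwarz, cutting each member into at most $M$ intervals multiplies $S$ by at most $\sqrt M$.

The *dyadic partition of $J$ at $y\in I$* is obtained by cutting $J$ at $y$ and at the points $y\pm2^{-m}$, $m\ge0$. Each piece $U$ satisfies $|U|\le\operatorname{dist}(U,y)$. On either side of $y$, all but at most two pieces have distinct dyadic lengths. Hence this partition has
$$S\le2\big(2+(1-2^{-1/2})^{-1}\big)<11.\tag{2.2}$$

## 3. From cutting rules to inducing schemes

**Lemma 2.** *On a filtered probability space, let $\nu\ge1$ be a stopping time with $\mathbb P(\nu\ge j)\le C\theta^j$, where $\theta<1$. Let $\tau_j\ge0$ be adapted and vanish on $\{\nu<j\}$.*

(a) *If $\mathbb E[e^{\gamma\tau_j}\mid\mathcal F_{j-1}]\le M$ for all $j$, where $\gamma>0$, then $\sum_j\tau_j$ has an exponential moment.*

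(b) *If $\sup_j\mathbb E\tau_j^m<\infty$ for every $m$, then $\sum_j\tau_j$ has moments of all orders.*

*The resulting bounds depend only on the constants in the hypotheses.*

*Proof.* (a) Choose $s\in(0,1)$ with $M^s\theta<1$. By Jensen's inequality and successive conditioning, $\mathbb Ee^{s\gamma(\tau_1+\dots+\tau_j)}\le M^{sj}$. Splitting according to $\nu$ and using Cauchy–Schwarz gives
$$\mathbb Ee^{(s\gamma/2)\sum\tau_j}\le\sum_j(CM^{sj}\theta^j)^{1/2}<\infty.$$
(b) Sum the bounds $\|\tau_j\|_m\le\|\tau_j\|_{2m}\,\mathbb P(\nu\ge j)^{1/(2m)}$. ∎

A *cutting rule at scale $\delta$* assigns to each open interval $J$ with $|J|<\delta$ a countable partition $\mathcal V(J)$ (mod 0) into open intervals $V$, and times $p(V)\ge1$ with $(V,p(V))$ regular. Let $\mathcal V'(J)$ be obtained by cutting each $V$ into $Q$ equal parts, which keep the time $p(V)$.

Given a rule and an open interval $J_0$ with $|J_0|<\delta$, define *pieces* as follows.

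* The only piece of generation 0 is $(J_0,0)$.
* A piece $(\omega,n)$ with $|f^n\omega|<\delta$ has children $(\omega\cap f^{-n}V,\,n+p(V))$, for $V\in\mathcal V'(f^n\omega)$.
* A piece $(\omega,n)$ with $|f^n\omega|\ge\delta$ has *escaped*. It has no children, and we set $E=n$ on $\omega$.

Put $E=\infty$ at points that never escape. By (2.1) and Lemma 1(c), all pieces are regular.

**Proposition 3.** *Fix a cutting rule at scale $\delta$ and a number $h\le\delta/24$ with $1/h\in\mathbb N$. Suppose that $E$ has an exponential moment (respectively, moments of all orders), with bounds uniform over all $J_0$ with $h\le|J_0|\le2h$. Then $f$ has a global scheme with exponential (respectively, superpolynomial) tails.*

*Proof.* Let $\mathcal Y$ be the grid of open intervals of length $h$. Run the escape procedure on each cell.

When a piece $(\omega,n)$ escapes, remove from each end of $f^n\omega$ an interval of length in $[h,2h]$, so that the rest is a union of cells, up to their endpoints. The preimages in $\omega$ of these cells become branches of the scheme, with $T=n$. On the two end intervals, run the escape procedure again and pull it back to $\omega$. Repeat indefinitely. By Lemma 1(c), all pairs produced are regular.

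The end intervals account for a proportion at most $4eh/\delta<1/2$ of $\omega$. So the number $\nu$ of rounds satisfies $|\{\nu>j\}|\le2^{-j}$. By regularity, the moments of the duration of a round, conditioned on the earlier rounds, are at most $e$ times the assumed bounds. Lemma 2 gives the tail estimate. In particular, the branches cover almost all of $I$.

Each branch has length at most $h/Q$, so $|F'|\ge Q/e\ge4$. Regularity gives
$$|x-y|/|\omega|\le e|Fx-Fy|/h,\qquad |f^kx-f^ky|\le e|x-y|/|\omega|.$$
Together with $[F]_\omega\le1$, these imply (1.1). ∎

We use the following form of [You, Theorems 1, 3 and 4]. The passage from the tower to the interval uses (1.1) and is described in [DHL, §7].

**Young's theorem.** *Let $Y$ carry a full scheme with exponential (respectively, superpolynomial) tails, and let $k=\gcd T$. There is an absolutely continuous probability $\mu_0$, invariant and mixing for $f^k$, whose density is bounded below on $Y$ by a positive constant. For each Hölder exponent $\eta$, the correlations of $(f^k,\mu_0)$ are bounded by $\|\varphi\|_\infty\|\psi\|_{C^\eta}$ times an exponentially (respectively, superpolynomially) small sequence. The measure $k^{-1}\sum_{i<k}f^i_*\mu_0$ is an ergodic acip. It satisfies the central limit theorem for Hölder observables, possibly with zero variance.*

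**Proposition 4.** *A global scheme with exponential (respectively, superpolynomial) tails gives exponential (respectively, superpolynomial) statistics.*

*Proof.* A *$k$-cylinder* is an interval determined by $k$ successive branches of $F$. It has length at most $2^{-k}$. By (1.1), $F^k$ maps it onto a member of $\mathcal Y$ with distortion bounded independently of $k$. Hence, for every $k$-cylinder $\omega$ and every function $g\ge0$,
$$\frac1{|\omega|}\int_\omega g(T\circ F^k)\,dx\le C\int_Ig(T)\,dx.\tag{3.1}$$

Draw an arrow $Y\to Y'$ if some branch in $Y$ is mapped onto $Y'$. Choose one vertex $Y_i$ in each closed communicating class of this finite graph. From every vertex, a path of length between 1 and $\#\mathcal Y$ leads to some $Y_i$. By bounded distortion, the number of $F$-steps needed to reach $\bigcup_iY_i$ has a geometric tail.

An $F$-orbit starting in $Y_i$ stays in its class. So the first return map of $F$ to $Y_i$ is a full scheme, and (3.1) and Lemma 2 give its tails.

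Apply Young's theorem to each $Y_i$. Almost every point of $Y_i$ lies in the basin of the resulting acip, and almost every orbit enters some $Y_i$. So these basins cover almost all of $I$, and there are no other ergodic acips. ∎

**Remark.** Under the density hypothesis of [DHL], the base can be taken to be a small one-sided neighbourhood $\Delta^*$ of their point $c^*$. Choose finitely many preimages of $c^*$ that are $\delta/10$-dense in their invariant set. Take $\Delta^*$ so small that its pullbacks at these points have length below $\delta/(10Q)$ and satisfy the distortion condition of Lemma 1(c). In the proof of Proposition 3, start from $\Delta^*$. At each escape, send one such pullback in the middle third onto $\Delta^*$, and cut the remainder into intervals of length in $[h,2h]$. A definite proportion stops in each round, so the same proof applies.

## 4. Proof of Theorem A

### 4.1 Polynomial cost of distortion control

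**Lemma 5.** *Assume (ES). For every $N\ge1$ there is a cutting rule, at some scale $\delta_N>0$, with $p\equiv N$ and*
$$S(\mathcal V(J))\le C\,N^{1+1/(2\alpha)},$$
*where $C$ does not depend on $N$ or $J$.*

*Proof.* Let $\mathcal L(J)=\int_Jdx/d(x)$. The function $\log d$ varies by at most $\mathcal L(J)$ on $J$. Therefore
$$r(J)\le e\,\mathcal L(J)\quad\text{if }\mathcal L(J)\le1.\tag{4.1}$$

*Step 1.* We find a constant $B$, depending only on $f$, with the following property. For each $y\in I$ and each $N$ there is $\eta>0$ such that every interval $U\subset(y-\eta,y+\eta)\cap I$ with $0<|U|\le\operatorname{dist}(U,y)$ misses $\mathcal C_N$ and satisfies
$$\mathcal L(f^iU)\le BN\qquad(0\le i<N).\tag{4.2}$$

Let $x$ tend to $y$ from a fixed direction. Each $f^i$ is monotone on a small one-sided neighbourhood of $y$. So $f^i(x)$ tends to a point $y_i$ from a definite direction. Denote this directed point by $\hat y_i$, and note that $\hat y_i$ determines $\hat y_{i+1}$. Let $l_i$ be the order of $\hat y_i$ if $y_i\in\mathcal C$, and let $l_i=1$ otherwise.

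Suppose a side $c=z^\pm$ occurs twice in this sequence, $m$ steps apart. Let $L$ be the product of the $l_i$ over these $m$ steps. For $x$ near $c$, the point $f^m(x)$ lies on the same side of $z$, and $|f^m(x)-z|\asymp|x-z|^L$. If $L>1$, then $f^m$ maps a small one-sided neighbourhood of $z$ into itself. That neighbourhood misses every $\mathcal C_n$, contradicting (ES). So $L\le1$.

Deleting complete periods from a block of the sequence leaves each side at most once. Hence every product of consecutive $l_i$ is at most $\Pi=\prod_c\max(1,\ell_c)$.

Put
$$u_i=\log\frac{\sup_{x\in U}|f^ix-y_i|}{\inf_{x\in U}|f^ix-y_i|},\qquad\text{so that }u_0\le\log2.$$
If $\eta$ is small, then $u_{i+1}\le l_iu_i+C_0$ for $i<N$, with $C_0$ depending only on $f$. When $y_i\in\mathcal C$, this follows from (N1). When $y_i\notin\mathcal C$, it holds because $|f(x)-y_{i+1}|/|x-y_i|$ has a finite non-zero limit. Thus $u_i\le\Pi(\log2+C_0i)$.

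For small $\eta$ we have $\mathcal L(f^iU)=u_i$ if $y_i\in\mathcal C$, and $\mathcal L(f^iU)\le1$ otherwise. This proves (4.2).

*Step 2.* Let $\delta_N$ be a Lebesgue number of the cover of $I$ by the intervals $(y-\eta,y+\eta)$. Given $J$ with $|J|<\delta_N$, choose one containing $J$, and take the dyadic partition of $J$ at its centre $y$.

Put $\varepsilon_N=e^{-1}(3HN)^{-1/\alpha}$. For each dyadic piece $U$ and each $i<N$, cut $f^iU$ at no more than $BN/\varepsilon_N$ points into intervals with $\mathcal L\le\varepsilon_N$. Pull all these cut points back to $U$. They divide $U$ into at most $1+BN^2/\varepsilon_N$ intervals $V$.

By (4.1), each $V$ satisfies $\sum_{i<N}r(f^iV)^\alpha\le1/(3H)$, so $(V,N)$ is regular. By (2.2), $S\le11(1+BN^2/\varepsilon_N)^{1/2}$. ∎

### 4.2 Condition 1 implies condition 2

Use the rule of Lemma 5. By regularity, the children $\omega'$ of any piece $\omega$ satisfy
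$$\sum_{\omega'}|\omega'|^{1/2}\le S_N|\omega|^{1/2},\qquad S_N=(eQ)^{1/2}CN^{1+1/(2\alpha)}.$$
Fix $N$ so large that $S_N\le e^{\lambda N/4}$.

A piece of generation $j$ lies in a lap of $f^{jN}$, so it has length at most $Ce^{-\lambda jN}$. Summing over the pieces of generation $j$,
$$|\{E\ge jN\}|=\sum|\omega|\le\sup|\omega|^{1/2}\sum|\omega|^{1/2}\le C^{1/2}e^{-\lambda jN/2}S_N^j\le C^{1/2}e^{-\lambda jN/4}.$$
This bound is uniform in $J_0$. Proposition 3 gives condition 2. Proposition 4 then gives exponential statistics, and in particular condition 3.

### 4.3 Condition 2 implies condition 1

We first show that there is $m_0$ such that every $Y\in\mathcal Y$ meets $\mathcal C_{m_0}$. Otherwise some $Y$ misses every $\mathcal C_n$. So does every vertex reachable from $Y$, and we may assume that $Y$ lies in a closed class.

For large $k$, the interval $Y$ contains two distinct $k$-cylinders, and each leads back to $Y$. So there are disjoint intervals $\omega,\omega'\subset Y$ with $f^a\omega=f^{a'}\omega'=Y$. Then $f^{a+a'}$ maps both $\omega\cap f^{-a}\omega'$ and $\omega'\cap f^{-a'}\omega$ onto $Y$. This contradicts the injectivity of $f^{a+a'}$ on $Y$.

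Put $T_k=\sum_{j<k}T\circ F^j$. By (3.1), there are $\gamma>0$ and $M>1$ with $\int e^{\gamma T_k}dx\le M^k$ for all $k$.

Let $Z$ be a lap of $f^n$, and let $k$ be least with $2^{-k}<|Z|/3$. Almost every point of the middle third of $Z$ lies in a $k$-cylinder contained in $Z$. The image of this cylinder under $f^{T_k}$ meets $\mathcal C_{m_0}$, so $T_k>n-m_0$ on it. By Markov's inequality,
$$|Z|/3\le M^ke^{-\gamma(n-m_0)}\le(6/|Z|)^{\log_2M}e^{-\gamma(n-m_0)}.$$
This gives (ES).

### 4.4 Exact maps

*Condition 3 implies condition 4.* Let $Y$, $k$ and $\mu_0$ be as in Young's theorem. By exactness, all sufficiently high iterates of $Y$ have finite complement. Choose such an iterate $m$ divisible by $k$. Then
$$\mu_0=f^m_*\mu_0\gtrsim f^m_*(\mathrm{Leb}|_Y),$$
so $\mu_0$ is equivalent to Lebesgue measure. The measure $f_*\mu_0$ is absolutely continuous and $f^k$-invariant, so it equals $\mu_0$ by ergodicity. Applying the correlation bound for $f^k$ to $\varphi\circ f^i$, $0\le i<k$, gives the bound for $f$.

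By (N1), $f^m$ is Hölder on each of its finitely many laps. For any interval $J$, the image of the part of $Y$ in one of these laps covers a fixed proportion of $J$. Hence $\mu_0(J)\gtrsim|J|^L$ for some $L$.

*Condition 4 implies condition 1.* An exact map is not injective, so it has at least two laps. Let $Z$ be a lap of $f^n$. Then $f^{n-1}Z$ lies in one lap of $f$. Let $\varphi$ be the indicator of another lap.

Choose $\psi\ge0$ vanishing outside $Z$, equal to 1 on its middle third, with $\|\psi\|_{\rm Lip}\lesssim1/|Z|$. Then $\psi\cdot\varphi\circ f^{n-1}=0$, so
$$|Z|^L\lesssim\int\psi\,d\mu\int\varphi\,d\mu\lesssim|Z|^{-1}e^{-\gamma n}.$$
This gives (ES) and completes the proof of Theorem A. ∎

## 5. Proofs of Theorem B and Corollary C

Set $w=\infty$ on $\mathcal C$. Define
$$W_n(x)=\frac{|Df^n(x)|\,w(f^nx)}{w(x)}\quad(x\notin\mathcal C_n),\qquad \rho(x)=w(x)d(x)\quad(x\notin\mathcal C).$$
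Then $W$ is a multiplicative cocycle on $X$. The function $\rho$ is bounded, and $\rho(x)\asymp|x-z|^{a_z}$ near $z\in\mathcal C$.

For an active side $c$ with $q=q_c$, put $G_n=D_nw(v_n)\rho(v_n)^{q-1}$. When $v_n$ is near $z$, we have $G_n\asymp D_n|v_n-z|^{qa_z-1}$. Hence $G_n\gtrsim\Gamma_n$. Also $D_n\ge\Gamma_n$.

Choose $\sigma>0$ in case (a), and $\sigma=0$ in case (b), so that for every active side
$$\sum_n\big(e^{q\sigma n}/\Gamma_n\big)^{\alpha/(q-1)}<\infty.\tag{5.1}$$

### 5.1 Binding

Given a threshold $R>0$, define for an active side $c$ and $t>0$
$$u_n=t^{q-1}D_nw(v_n)=G_n\big(t/\rho(v_n)\big)^{q-1},\qquad P_c(t)=\min\{n\ge0:u_n\ge Re^{\sigma n}\}.\tag{5.2}$$
By (5.1), $P_c(t)$ is finite. It tends to infinity as $t\to0$. Let $r_0=(6H)^{-1/\alpha}$. The next lemma does not use (U).

**Lemma 6.** *For every $K$ there are $R,\eta>0$ with the following property. Let $c=z^\pm$ be a side and $0<\varepsilon<\eta$. Let $V$ be an interval on that side, with $\varepsilon/2\le|x-z|\le\varepsilon$ on $V$ and $r(V)\le r_0$. Put $p=1+P_c(\varepsilon^{a_z})$ if $c$ is active, and $p=1$ otherwise. Then $(V,p)$ is regular, and $W_p\ge Ke^{\sigma p}$ on $V$.*

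*Proof.* If $c$ is inactive, regularity follows from Lemma 1(a). Moreover $W_1\gtrsim\varepsilon^{\ell_c-a_z}$, which tends to infinity as $\varepsilon\to0$.

Let $c$ be active, and put $t=\varepsilon^{a_z}$ and $P=P_c(t)$. Implied constants below do not depend on $R$ or $\varepsilon$. Let $B$ be the closure of the image of the one-sided $\varepsilon$-neighbourhood of $z$. It has $v_c$ as an endpoint, and $|B|\asymp t^q$. For $n<P$, (5.2) gives
$$s_n:=\frac{|B|D_n}{d(v_n)}\asymp\frac{u_nt}{\rho(v_n)}=\Big(\frac{u_n^q}{G_n}\Big)^{1/(q-1)}\lesssim\Big(\frac{R^qe^{q\sigma n}}{\Gamma_n}\Big)^{1/(q-1)}.$$
For fixed $n$, $s_n\to0$ as $\varepsilon\to0$. So, for fixed $R$, (5.1) and dominated convergence give $\sum_{n<P}s_n^\alpha\to0$.

For small $\varepsilon$, Lemma 1(b) shows that $(B,P)$ is regular and $r(f^nB)\le6s_n$ for $n<P$. Since $fV\subset B$ and $r(V)^\alpha\le1/(6H)$, Lemma 1(a) shows that $(V,p)$ is regular.

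Put $\xi=t^qD_P$, so that $\xi\asymp|f^PB|\le1$. For $x\in V$ and $x'=f^p(x)$, we have
$$W_p(x)\gtrsim t^{q-1}D_P\,w(x'),\qquad|x'-v_P|\lesssim\xi.$$
If $\xi\le d(v_P)$, then $w(x')\gtrsim w(v_P)$. Hence $W_p(x)\gtrsim u_P\ge Re^{\sigma P}$.

If $\xi>d(v_P)$, let $z'\in\mathcal C$ be nearest to $v_P$ and put $a'=a_{z'}$. Then $|x'-z'|\lesssim\xi$, so
$$W_p(x)\gtrsim t^{q-1}D_P\,\xi^{a'-1}=\big(D_P\,\xi^{qa'-1}\big)^{1/q}\gtrsim\Gamma_P^{1/q}.$$
The last step uses $\xi\ge|v_P-z'|$ if $qa'\ge1$, and $\xi\lesssim1$ otherwise. By (5.1), $\Gamma_P^{1/q}\ge Re^{\sigma P}$ for small $\varepsilon$.

In both cases $W_p(x)\gtrsim Re^{\sigma p}$. Choose $R$ large, and then $\eta$ small. ∎

We can now prove the last sentence of Theorem B. Take $\eta$ from Lemma 6 with $K=2$. Every $x\in X$ with $d(x)<\eta$ has a time $n\ge1$ with $W_n(x)\ge2$.

Suppose (Exp$_{\delta,\kappa}$) holds with $\delta<\eta$ so small that
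$$\kappa\inf_{d\le\delta}w\ge2\sup_{d\ge\eta}w.$$
Let $x\in X$ with $d(x)\ge\eta$. If its orbit enters $\{d\le\delta\}$, then $W_n(x)\ge2$ at the first entry. Otherwise $W_n(x)\to\infty$. Concatenating these times gives (U). From now on we assume (U).

### 5.2 An expanding cutting rule

**Lemma 7.** *There is $S_0$ such that, for every $K\ge2$, there is a cutting rule with*
$$S(\mathcal V(J))\le S_0,\qquad W_{p(V)}\ge Ke^{\sigma'p(V)}\ \text{ on each }V.$$
*Here $\sigma'\in[0,\sigma]$ may depend on $K$, and $\sigma'>0$ if $\sigma>0$.*

*Proof.* Let $y\notin\mathcal C$. If $y\in X$, then (U) gives $n\ge1$ with $W_n(y)>2K$. If the orbit of $y$ first meets $\mathcal C$ at time $n\ge1$, then $W_n(x)\to\infty$ as $x\to y$, because all $a_z<1$. In either case $y$ has an interval neighbourhood $O_y$ in $I$ such that $W_n\ge2K$ on $O_y$ and, by Lemma 1(a), $(O_y,n)$ is regular.

For $z\in\mathcal C$, let $O_z$ be its $\eta/2$-neighbourhood. Here $\eta$ comes from Lemma 6 and is smaller than half of each distance between points of $\mathcal C$. Take a finite subcover of $I$, and let $\delta$ be a Lebesgue number for it.

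Given $J$ with $|J|<\delta$, choose a member of the subcover containing it.

* If this is $O_y$ with $y\notin\mathcal C$, leave $J$ uncut and use the associated time $n$.
* If this is $O_z$, take the dyadic partition at $z$, cut each piece into $\lceil1/r_0\rceil$ equal parts, and use the times of Lemma 6.

Then $S_0=11\lceil1/r_0\rceil^{1/2}$ works. Choose $\sigma'$ so that $e^{\sigma'n}\le2$ for the finitely many times $n$ of the first kind. ∎

### 5.3 Escape times, and the proof of part (a)

Put $\|J\|=\int_Jw\,dx$. With $C_1=4/\min_za_z$, every interval satisfies
$$\|J\|\le C_1|J|\inf_Jw.\tag{5.3}$$
It suffices to check this for one summand $|x-z|^{a-1}$. Let $m=\sup_J|x-z|$. If $|J|\le m/2$, the summand is at most $2m^{a-1}$ on $J$. Otherwise its integral is at most $2m^a/a\le(4/a)|J|m^{a-1}$.

Run the escape procedure with the rule of Lemma 7. Let $(\omega,n)$ be a piece that has not escaped, let $J=f^n\omega$, and let $\omega_V$ be the child corresponding to $V\in\mathcal V'(J)$. By regularity and (5.3),
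$$|\omega_V|\le e|\omega|\frac{|V|}{|J|},\qquad\|V\|\ge\frac{\|J\|}{C_1}\frac{|V|}{|J|}.$$
Therefore
$$\sum_V|\omega_V|\,\|V\|^{-1/2}\le C_2|\omega|\,\|J\|^{-1/2},\qquad C_2=e(C_1Q)^{1/2}S_0.\tag{5.4}$$
The constant $C_2$ does not depend on $K$, so we may fix $K=4C_2^2$. Define
$$Z_j=\sum_{(\omega,n)\text{ of generation }j}|\omega|\,e^{\sigma'n/2}\,\|f^n\omega\|^{-1/2}.$$
Since $\|f^{p(V)}V\|\ge Ke^{\sigma'p(V)}\|V\|$, inequality (5.4) gives $Z_{j+1}\le Z_j/2$. Also $Z_0\le1$, because $w\ge1$. Thus $Z_j\le2^{-j}$.

Let $\nu$ be the generation in which a point escapes. Since $\|f^n\omega\|\le\|I\|<\infty$, we obtain, uniformly in $J_0$,
$$|\{\nu\ge j\}|\lesssim2^{-j},\qquad\int_{J_0}e^{\sigma'E/2}dx\lesssim\sum_jZ_j\le2.\tag{5.5}$$
In case (a) we have $\sigma'>0$. Proposition 3 gives a global scheme with exponential tails, and Theorem A gives (ES).

### 5.4 Proof of part (b)

Now $\sigma=\sigma'=0$. Keep the value of $K$ just chosen and the corresponding threshold $R$.

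**Lemma 8.** *For every $\beta>0$ and every active side, $P_c(t)=O(t^{-\beta})$ as $t\to0$.*

*Proof.* For $x\in X$, let $\tau(x)$ be the least $n\ge1$ with $W_n(x)\ge2$. Put
$$M(s)=\sup\{\tau(x)\rho(x)^\beta:x\in X,\ \rho(x)\ge s\}.$$
This is finite for $s>0$, since $\{\rho\ge s\}$ is covered by finitely many of the neighbourhoods $O_y$ with $y\notin\mathcal C$. We show that $M$ is bounded.

Fix an active side, and define $n_0=0$ and $n_{k+1}=n_k+\tau(v_{n_k})$. Then
$$P_c(t)\le\sum_{n_k<P_c(t)}\tau(v_{n_k}).\tag{5.6}$$
By (5.2),
$$\Theta(t):=\sum_{n_k<P_c(t)}\Big(\frac t{\rho(v_{n_k})}\Big)^\beta=\sum_{n_k<P_c(t)}\Big(\frac{u_{n_k}}{G_{n_k}}\Big)^{\beta/(q-1)}.$$
In this sum $u_{n_k}<R$, and $u_{n_{k+1}}\ge2u_{n_k}$. So the terms with $n_k\ge m$ contribute at most a constant times $(R/\inf_{n\ge m}G_n)^{\beta/(q-1)}$. This tends to 0 as $m\to\infty$, uniformly in $t$. Each of the finitely many earlier terms tends to 0 with $t$. Hence $\Theta(t)\to0$.

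Let $x\in X$ be close to $c=z^\pm$, and put $t=|x-z|^{a_z}\asymp\rho(x)$. Since $\Theta(t)$ is small, all points in (5.6) satisfy $\rho(v_{n_k})\ge\rho(x)$. Lemma 6 gives $\tau(x)\le1+P_c(t)$. So
$$\tau(x)\rho(x)^\beta\le\rho(x)^\beta+C\,\Theta(t)M(\rho(x))\le1+\tfrac12M(\rho(x)).$$
Near an inactive side $\tau=1$, and the last bound holds as well.

There is therefore $s_0>0$ such that $M(s)\le\max\{M(s_0),\,1+M(s)/2\}$ for all $s<s_0$. Hence $M\le\max\{M(s_0),2\}$. Finally, (5.6) gives $P_c(t)\le(\sup M)\,\Theta(t)\,t^{-\beta}$. ∎

For $V\in\mathcal V'(J)$, either $p(V)$ is one of finitely many fixed times, or $p(V)=1+P_c(t)$ with $\|V\|\lesssim t$. By Lemma 8, for every $m$ there is a constant $C(m)$ with $p(V)^m\le C(m)\|V\|^{-1/2}$.

Let $p_j$ be the duration of the $j$-th step of the escape procedure, with $p_j=0$ after escape. By (5.4),
$$\int_{J_0}p_j^m\,dx\le C(m)\,C_2Z_{j-1}\le C(m)\,C_2.$$
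By (5.5) and Lemma 2(b), $E=\sum_jp_j$ has moments of all orders, uniformly over the intervals in Proposition 3. Propositions 3 and 4 complete the proof of Theorem B. ∎

### 5.5 Proof of Corollary C

Take $\theta<1$ close to 1. Write $\ell_z$ for the common order at $z$ when the one-sided orders agree.

(i) Take $a_z=\theta>\ell_*$ for all $z$. The active sides are those with $\ell_c\ge1$. For them $q_c=\ell_c/\theta$ and $\Gamma_n\asymp A_n$.

(ii) Take $a_z=\theta\ell_z/\ell$ for $z\notin\mathcal S$, and $a_z=\theta\min\{1,(1+\zeta)/\ell\}$ for $z\in\mathcal S$. The latter exceeds $\ell_*$, so the sides at $\mathcal S$ are inactive. The other sides have $q_c=\ell/\theta>1$, and
$$\Gamma_n\gtrsim D_n\operatorname{dist}(v_n,\mathcal S)^\zeta\prod_{z\notin\mathcal S}|v_n-z|^{\ell_z-1}\gtrsim\min(A_n,A_{n+1}).$$
The last step holds because the middle expression is comparable to $D_{n+1}\ge A_{n+1}$ when $v_n$ is near $\mathcal C\setminus\mathcal S$, and to $A_n$ otherwise.

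(iii) Take $a_z=\theta\ell_z/\ell$ for all $z$. Every side is active with $q_c=\ell/\theta$, and in the same way $\Gamma_n\gtrsim\min(D_n,D_{n+1})$.

Exponential growth of $A_n$ therefore gives the hypothesis of Theorem B(a). Under the summability assumption, $\alpha/(q_c-1)\ge s$ for $\theta$ close to 1, which gives the hypothesis of Theorem B(b). Either expansion assumption of the corollary gives (U). ∎

## 6. Proof of Theorem D

Put $\zeta_0=\ell b-1>0$ and $\mathcal C=\{0,\frac13,\frac23\}$, so that $\mathcal S=\{\frac13,\frac23\}$. The map will be $C^\infty$ off $\mathcal C$ and admissible with $\alpha=1$.

**The middle and right branches.** Let $f$ map $(\frac13,\frac23)$ decreasingly onto $(0,1)$, and $(\frac23,1]$ increasingly onto $(0,1]$, with $|f'|\ge2$. Require that

* $f(x)=1-(x-\frac13)^b$ just to the right of $\frac13$;
* $f(x)=|x-\frac23|^b$ near $\frac23$;
* $f(x)=1-e\,(1-x)$ near 1.

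This is possible because the average slope of each branch has modulus 3. Let $g_1,g_2$ be the two inverse branches, extended to $[0,1]$.

**The critical orbit.** Define integers by
$$m_{k+1}=\lceil(\Sigma_k-k^2)/\zeta_0\rceil,\qquad\Sigma_k=m_1+\dots+m_k.$$
If $m_1$ is large, induction gives $\Sigma_k\ge m_1(1+1/(2\zeta_0))^{k-1}\ge2k^2$. So all $m_k$ are positive.

Let $v$ be the unique point in all the intervals $g_2^{m_1}g_1\cdots g_2^{m_k}g_1([0,1])$. Its orbit lies in $[\frac13,1]$, and hence stays a definite distance from $0$ and $\frac23$. It avoids $\frac13=g_1(1)$, because $g_1$ occurs infinitely often in its itinerary. Thus $v\in X$ and $v>\frac23$. Write $v_n=f^n(v)$ and $D_n=|Df^n(v)|$, so that $D_{n+1}\ge2D_n$.

The orbit visits the middle branch at the times $n_k=\Sigma_k+k-1$. Put $d_k=v_{n_k}-\frac13$. Then $d(v_{n_k})\asymp d_k$, and $d(v_n)\asymp1$ at all other times.

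Uniformly for $y\in[\frac13,\frac23]$, we have $1-g_2^m(y)\asymp(g_2^m)'(y)\asymp e^{-m}$. Consequently
$$d_k^{\,b}\asymp e^{-m_{k+1}},\qquad D_{n_{k+1}}\asymp D_{n_k}d_k^{\,b-1}e^{m_{k+1}}\asymp D_{n_k}/d_k.\tag{6.1}$$
So $\log D_{n_k}=\Sigma_k/b+O(k)$, and the choice of $m_{k+1}$ gives
$$R_k:=D_{n_k}d_k^{\,\zeta_0}=\exp\big(k^2/b+O(k)\big).\tag{6.2}$$
For $0\le\zeta<\zeta_0$, it follows that $D_{n_k}d_k^{\,\zeta}\gtrsim D_{n_k}^{1-\zeta/\zeta_0}$. Hence $D_n\operatorname{dist}(v_n,\mathcal S)^\zeta$ grows exponentially.

Put $h_i=D_i/d(v_i)$. By (6.1), $h_{n_k}\asymp D_{n_{k+1}}$, while $h_i\asymp D_i$ at other times. Both subsequences are comparable to sequences that at least double at each step. Therefore
$$\sum_{i<n}h_i\lesssim\max_{i<n}h_i,\qquad\sum_{i<n_k}h_i\lesssim D_{n_k}.\tag{6.3}$$

**The left branch.** For small $u>0$, let $f$ map $(0,\frac13)$ decreasingly onto $(0,v)$, with

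* $f(x)=v-(2u/\ell)(x/u)^\ell$ on $(0,u]$;
* $|f'|\ge2$ on $[u,\frac13)$;
* $f(x)=(\frac13-x)^b$ on a left neighbourhood of $\frac13$ that does not depend on $u$.

This is possible because $v>\frac23$. The side $0^+$ has order $\ell$ and value $v$.

**Derivatives are unbounded on $X$.** We claim that for $0<y<\frac13$ with $v-y\in X$, there is $m\ge0$ such that
$$|Df^m(v-y)|\gtrsim y^{1/\ell-1},\tag{6.4}$$
with a constant independent of $u$.

Fix a small $\theta>0$, and let $n$ be least with $yh_n\ge\theta$. By (6.3) and Lemma 1(b), the pair $([v-y,v],n)$ is regular. The images before time $n$ lie in $(\frac13,1]$, so $\theta$ can be chosen independently of $u$.

Put $\xi=yD_n$, so that $|Df^n(v-y)|\asymp\xi/y$. If $\xi$ exceeds a fixed small constant, then (6.4) holds with $m=n$. Otherwise $d(v_n)\le\xi/\theta$ is small, so $n=n_k$ for some $k$. In that case $\xi\gtrsim d_k$ and $|f^n(v-y)-\frac13|\lesssim\xi$. Thus
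$$|Df^{n+1}(v-y)|\gtrsim\xi^b/y,\qquad\xi^{\ell b}=yD_n\xi^{\zeta_0}\gtrsim yR_k\gtrsim y.$$
This proves (6.4).

Now let $x\in X\cap(0,u)$ and $y=v-f(x)$. Then $|f'(x)|\asymp(y/u)^{1-1/\ell}$. By (6.4), some iterate has derivative $\gtrsim u^{-(1-1/\ell)}$ in modulus at $x$. Fix $u$ so small that this is at least 2. At the other points of $X$ we have $|f'|\ge2$. Concatenating gives $\sup_n|Df^n(x)|=\infty$ on $X$.

**Failure of (ES).** Let $k$ be large and odd, so that $Df^{n_k}(v)>0$. Let $B=[v-6d_k/D_{n_k},\,v]$. By (6.3) and Lemma 1(b), $(B,n_k)$ is regular. So $f^{n_k}B$ contains $[\frac13-d_k,\frac13+d_k]$.

There are therefore points $0<x'<x''<u$, with $f[x',x'']\subset B$, such that
$$f^{n_k+1}(x')=\tfrac13,\qquad f^{n_k+1}(x'')=\tfrac13-d_k,\qquad x'\asymp x''\asymp(d_k/D_{n_k})^{1/\ell}=d_k^{\,b}R_k^{-1/\ell}.$$
The map $f^{n_k+2}$ is continuous on $(x',x'']$ and tends to 0 at $x'$. At $x''$ it takes the value $d_k^{\,b}$, which exceeds $x''$ because $R_k\to\infty$. So it has a fixed point $x_k\in(x',x'')$, and $x_k\in X$.

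Since $f^{n_k+1}(x_k)=\frac13-x_k^{1/b}$, equation (6.2) gives
$$|Df^{n_k+2}(x_k)|\asymp x_k^{\ell-1}D_{n_k}\,x_k^{1-1/b}\asymp d_k\,x_k^{-1/b}\asymp R_k^{1/(\ell b)}=e^{O(k^2)}.\tag{6.5}$$

On the other hand, suppose $f^m(x)=x\in X$ and $M>\max(1,|Df^m(x)|)$. Then an interval of length $\gtrsim M^{-j}$ about $x$ lies in a lap of $f^{mj}$, for every $j$. So (ES) forces $|Df^m(x)|\ge e^{\lambda m}$. This contradicts (6.5), because $n_k$ grows exponentially in $k$. ∎

## References

* [ALV] V. Araújo, S. Luzzatto, M. Viana, *Invariant measures for interval maps with critical points and singularities*, Adv. Math. 221 (2009); arXiv:0805.2099.
* [BC] M. Benedicks, L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985).
* [BLS] H. Bruin, S. Luzzatto, S. van Strien, *Decay of correlations in one-dimensional dynamics*, Ann. Sci. École Norm. Sup. 36 (2003).
* [Ch] N. Chernov, *Statistical properties of piecewise smooth hyperbolic systems in high dimensions*, Discrete Contin. Dyn. Syst. 5 (1999).
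* [C1] H. Cui, *Statistical properties of interval maps with critical points and discontinuities*, arXiv:0912.1471.
* [C2] H. Cui, *Invariant densities for interval maps with critical points and singularities*, Adv. Math. (2021). Cited from memory.
* [DHL] K. Díaz-Ordaz, M. P. Holland, S. Luzzatto, *Statistical properties of one-dimensional maps with critical points and singularities*, Stoch. Dyn. 6 (2006); arXiv:0709.1723.
* [LM] S. Luzzatto, I. Melbourne, *Statistical properties and decay of correlations for interval maps with critical points and singularities*, Comm. Math. Phys. 320 (2013); arXiv:1108.5948.
* [NS] T. Nowicki, D. Sands, *Non-uniform hyperbolicity and universal bounds for S-unimodal maps*, Invent. Math. 132 (1998).
* [PR] F. Przytycki, J. Rivera-Letelier, *Statistical properties of topological Collet–Eckmann maps*, Ann. Sci. École Norm. Sup. 40 (2007).
* [R] J. Rivera-Letelier, *Asymptotic expansion of smooth interval maps*, arXiv:1204.3071.
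* [RS] J. Rivera-Letelier, W. Shen, *Statistical properties of one-dimensional maps under weak hyperbolicity assumptions*, Ann. Sci. École Norm. Sup. 47 (2014).
* [Ts] M. Tsujii, *Positive Lyapunov exponents in families of one-dimensional dynamical systems*, Invent. Math. 111 (1993).
* [Yom] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
* [You] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999).
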